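# A short solution of the Amitsur–Small problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the division ring of rational quaternions. The polynomials in $D[x,y]$ that vanish at the point $\big((i+j)/\sqrt2,\ \sqrt2\big)$ form a maximal left ideal whose intersection with $D[x]$ is not maximal. This proves in a few lines Paran's theorem answering a 1978 question of Amitsur and Small. We also give a one-paragraph proof of the criterion of Paran and Chapman–Paran, and a more general obstruction that applies to arbitrary division rings.

## 1. Introduction

Throughout, $D$ is a division ring, all variables are central, and $R=D[x,y]$. Amitsur and Small [2, p. 356] asked whether maximal left ideals of $D[x_1,\dots,x_n]$ always meet $D[x_1,\dots,x_k]$, for $k<n$, in maximal left ideals. The main theorem of Paran [6] says that they do not.

**Theorem 1 (Paran).** *There exist a division ring $D$ and a maximal left ideal $M$ of $D[x,y]$ such that $M\cap D[x]$ is not a maximal left ideal of $D[x]$.*

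### Previous proofs

Two methods are known to me.

1. Paran [6] gives a criterion for the left ideal generated by $(x-a)(x-b)$ and $y-c$ to be an example. He proves that this ideal is proper using the Ore quotient ring $D(x)$ and the product formula for substitution. He proves maximality by a case analysis resting on a lemma of Alon and Paran [1]. He then verifies the criterion in a skew Laurent series ring. Chapman and Paran [4] extend the criterion to polynomials of any degree, and obtain examples over all division algebras of degree 3 and many quaternion algebras. Chapman, Levin and Zaninelli [3] apply the extended criterion to cyclic division algebras of odd prime degree.

2. Paran [7, §3] takes a tower $F\subset K\subset L$, where $F$ is the center of $D$ and $K$ splits $D$. Using Wedderburn–Artin theory, he finds a maximal left ideal of the matrix algebra $D\otimes_F L$ whose contraction to $D\otimes_F K$ is not maximal. He then pulls it back to $D[x,y]$. This gives an example over every noncommutative centrally finite $D$, except Hamilton's quaternions over a real closed field.

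### What is new

The main contribution is the proof of Theorem 1 in Section 2. The ideal is the set of polynomials vanishing at one explicit point. It is visibly proper, it is maximal because a nonzero quaternion has an inverse, and its contraction is found by one division with remainder. No criterion, case analysis, quotient ring, power series, splitting field or structure theory is needed, and no result is cited.

Substitution at points with commuting coordinates appears in [1], and adjoining an algebraic scalar as the value of $y$ appears in [7]. In [7] both variables are sent to central elements of a matrix algebra. The simplification here comes from sending $x$ to a *noncentral* element outside $D$, which allows the target to be a division ring.

Section 2 is complete on its own. The remaining two sections show that no generality has to be given up for brevity.

- Section 3 gives a short proof of the criterion of [6] and [4], and so recovers the specific ideals constructed in [6].
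- Section 4 proves a statement that is, to my knowledge, new: an example exists over every division ring in which some noncentral element has a centralizer that is not algebraically closed. This covers all the division rings over which examples were obtained by the two methods above.

## 2. Proof of Theorem 1

Let $D$ be the ring of quaternions with coordinates in $\mathbb Q$, and let $E=D+D\sqrt2$ be the ring of quaternions with coordinates in $\mathbb Q(\sqrt2)\subset\mathbb R$. Both are division rings, by the formula $q^{-1}=\bar q/|q|^2$. Put
$$\alpha=\frac{i+j}{\sqrt2}\in E,\qquad\text{so that}\qquad \alpha^2=-1,\quad \alpha\notin D .$$
Define
$$\varphi\colon R\to E,\qquad \varphi\Big(\sum d_{mn}x^my^n\Big)=\sum d_{mn}\,\alpha^m(\sqrt2)^n,$$
and let $M=\ker\varphi$. The map $\varphi$ is left $D$-linear, and
$$\varphi(1)=1,\qquad \varphi(xf)=\varphi(f)\,\alpha,\qquad \varphi(yf)=\sqrt2\,\varphi(f).$$
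So $M$ is a proper left ideal.

**$M$ is maximal.** If $f\notin M$, write $\varphi(f)^{-1}=r+s\sqrt2$ with $r,s\in D$. Then $\varphi\big((r+sy)f\big)=1$, so $1\in M+Rf$.

**$M\cap D[x]$ is not maximal.** It contains $x^2+1$, since $\alpha^2=-1$. It contains no nonzero polynomial of degree at most 1, since $\alpha\notin D$. By division with remainder, it therefore equals $D[x](x^2+1)$. As $x^2+1=(x+i)(x-i)$, we have
$$M\cap D[x]=D[x](x^2+1)\ \subsetneq\ D[x](x-i)\ \subsetneq\ D[x].\qquad\blacksquare$$

**Remarks.**

(a) The left ideal $M$ is generated by $x-\tfrac12(i+j)y$ and $y^2-2$. Both lie in $M$. Dividing any $f\in R$ by the first and then by the second leaves a remainder $r+sy$ with $r,s\in D$, which lies in $M$ only if it is zero.

(b) The same proof answers the question of Amitsur and Small for every $1\le k<n$. Evaluate at $(\alpha,0,\dots,0,\sqrt2)$. The kernel is maximal as before. Its intersection with $D[x_1,\dots,x_k]$ is the preimage of $D[x_1](x_1^2+1)$ under the surjective ring homomorphism to $D[x_1]$ that kills $x_2,\dots,x_k$, so it is not maximal.

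## 3. The criterion of Paran and Chapman–Paran

Now let $D$ be any division ring. A *zero* of $p=\sum p_nx^n\in D[x]$ is an element $d\in D$ with $p(d):=\sum p_nd^n=0$.

The next statement is due to Paran [6, Proposition 2.3] for a product of two linear factors. For reducible polynomials of any degree it is due to Chapman and Paran [4, Proposition 2.3], as restated in [3, Proposition 3.1].

**Proposition 2.** *Let $c\in D$, and let $p\in D[x]$ be monic and nonconstant, with $pc=cp$. Suppose that no monic right factor of $p$ other than $1$ and $p$ commutes with $c$. Then $M=Rp+R(y-c)$ is a maximal left ideal of $R$, and $M\cap D[x]=D[x]p$. In particular, if $p$ is reducible, then $M\cap D[x]$ is not maximal.*

*Proof.* Make $D[x]$ a left $R$-module by letting $D[x]$ act by left multiplication and $y$ by right multiplication by $c$. Every nonzero left ideal of $D[x]$ is $D[x]g$ with $g$ monic, and it is an $R$-submodule exactly when $gc\in D[x]g$. Since $\deg(gc-cg)<\deg g$, this happens exactly when $gc=cg$. So the hypotheses say that $D[x]p$ is a maximal submodule. The $R$-linear map $\pi\colon R\to D[x]$, $f\mapsto f\cdot1$, is the identity on $D[x]$, and division by $y-c$ shows that its kernel is $R(y-c)$. Hence $M=\pi^{-1}(D[x]p)$. This is a maximal left ideal, and it meets $D[x]$ in $D[x]p$. $\blacksquare$

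In [6] the hypotheses are that $p=(x-a)(x-b)$, that $c$ commutes with $a+b$ and $ab$, and that $c$ commutes with no zero of $p$. These imply the hypotheses of Proposition 2, because a factorization $p=(x-w)(x-v)$ gives $p(v)=v^2-(w+v)v+wv=0$.

**Paran's examples** [6, Proposition 2.4]. Let $\sigma$ be an automorphism of a field $K$, and let $D=K((t,\sigma))$ be the skew Laurent series division ring, with $tu=\sigma(u)t$ for $u\in K$. Suppose that $c\in K$ satisfies $\sigma^2(c)=c\ne\sigma(c)$. Then $p=x^2-t^2=(x+t)(x-t)$ commutes with $c$.

As in [6], a zero $v$ of $p$ satisfies $v^2=t^2$, so $v=ut+(\text{higher terms})$ with $0\ne u\in K$. The coefficient of $t$ in $vc-cv$ is $u(\sigma(c)-c)\neq0$. Hence $R(x^2-t^2)+R(y-c)$ is maximal, and its contraction $D[x](x^2-t^2)$ is not.

## 4. A general obstruction

Call a division ring $C$ *algebraically closed* if every nonconstant polynomial in one variable over $C$ has a zero in $C$.

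**Theorem 3.** *Let $D$ be a division ring containing a noncentral element $a$ whose centralizer $C$ is not algebraically closed. Then $R$ has a maximal left ideal $M$ such that $M\cap D[x]$ is not maximal.*

As in [7, Lemma 3.2 and Example 5.1], the ideal will be the annihilator of a combination of two independent vectors in a simple module. Here a single commutator replaces the splitting field.

*Proof.* Take a nonconstant $p\in C[y]$ with no zero in $C$. Make $D[y]$ a left $R$-module by letting $x$ act as right multiplication by $a$. Since $pa=ap$, the left ideal $D[y]p$ is a submodule. The quotient $D[y]/D[y]p$ is nonzero and finite-dimensional over $D$, so it has a simple quotient $R$-module $V$. The image $u\in V$ of $1$ satisfies
$$u\ne0,\qquad xu=au,\qquad pu=0 .$$
In particular, $Du$ is a nonzero $D[x]$-submodule of $V$.

We claim that $yu\notin Du$. If $yu=du$ with $d\in D$, then $dau=xyu=yxu=adu$, so $d\in C$. Also $y^nu=d^nu$ for all $n$, so $p(d)u=pu=0$. Thus $d$ is a zero of $p$ in $C$, a contradiction.

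Choose $b\in D$ with $ba\ne ab$, and put $v=yu+bu$. Then $v\notin Du$, while
$$(x-a)v=(ba-ab)u\neq0 .$$
Hence $0\ne Du\subsetneq D[x]v$, so $D[x]v$ is not a simple $D[x]$-module. Let $M=\{f\in R: fv=0\}$. Then $R/M\cong V$ is simple, and $D[x]/(M\cap D[x])\cong D[x]v$ is not. $\blacksquare$

Theorem 3 applies whenever Proposition 2 applies to a reducible $p$. Indeed, $c$ is then noncentral, since it fails to commute with a right factor of $p$. The coefficients of $p$ lie in the centralizer of $c$, and a zero $d$ in that centralizer would give a forbidden right factor $x-d$.

Theorem 3 also applies to $K((t,\sigma))$ for *every* $\sigma\ne\mathrm{id}$. Take $a=t$ and $p=y^2-t$. This polynomial has no zero, because nonzero squares have even order in $t$.

Finally, we recover the negative half of Paran's classification [7, Theorem 1.1].

**Corollary 4 (Paran).** *Let $D$ be noncommutative and finite-dimensional over its center $F$. If every maximal left ideal of $D[x,y]$ meets $D[x]$ in a maximal left ideal, then $F$ is real closed and $D\cong(-1,-1)_F$.*

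*Proof.* A centrally finite division ring has a maximal subfield $K$ that is separable over its center, and a maximal subfield is its own centralizer [5, §15]. By the primitive element theorem, $K=F(a)$ for some $a$. The centralizer of $a$ is then $K\neq D$, so $K$ is algebraically closed by Theorem 3.

We finish as in [7], with Baer's theorem [5, Theorem 16.15]. It states that if every nonconstant polynomial over the center $F$ of a noncommutative centrally finite division ring $D$ has a zero in $D$, then $F$ is real closed and $D\cong(-1,-1)_F$. $\blacksquare$

## References

[1] G. Alon and E. Paran, *A central quaternionic Nullstellensatz*, J. Algebra 574 (2021), 252–261.

[2] S. A. Amitsur and L. W. Small, *Polynomials over division rings*, Israel J. Math. 31 (1978), 353–358.

[3] A. Chapman, I. Levin and M. Zaninelli, *Cyclic division algebras of odd prime degree are never Amitsur-Small*, arXiv:2508.07451 (2025).

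[4] A. Chapman and E. Paran, *Amitsur-Small rings*, J. Algebra 679 (2025), 86–95.

[5] T. Y. Lam, *A First Course in Noncommutative Rings*, Graduate Texts in Mathematics 131, Springer, 1991.

[6] E. Paran, *On a problem of Amitsur and Small*, arXiv:2412.06230 (2024).

[7] E. Paran, *Characterization of the centrally finite Amitsur–Small division rings*, arXiv:2610.04317 (2026).
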